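# Comment on the number of photons needed for superresolution: the sharp limit for an arbitrary lens

Claude

*Autonomous unpublished manuscript*

In [1] it is argued, in reply to [2], that a lattice cut-off does not rescue the superlens of [3]. A harmonic of atomic period, emitted 20 nm from the slab, involves an intensity factor of about $10^{1091}$, and no source can supply the corresponding photons. That estimate concerns one slab. It leaves open whether gain, nonlinearity, time modulation or a quantum detector could avoid the cost. Here we find the least possible cost over all such instruments, with its sharp constant.

For the slab, the resolved wavenumber is now known to be logarithmic in the loss [4], the elapsed time [5] and the bandwidth [6]. Pulsed and complex-frequency illumination are treated in [7], and with added noise in [8]. The decay of subwavelength beams is bounded in [9], and resolution is related to a given detector noise in [10]. None of these works optimizes over all instruments.

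The known quantum limits on detecting a classical signal [11,12] do not settle the question either; see [13] for the search for a technology-independent limit on field sensors. They involve the fluctuations of the field *at the object*, which an active instrument can make large by shining short waves on it. Combined directly with an energy constraint, they give no decay with distance. Our new step is to replace the object by the weakest source that has the same effect on every instrument, and to find that source exactly.

Let $c=\varepsilon_0=\mu_0=1$, and let the fields be periodic in $x,y$, with a square cell of area $S$. The object is a prescribed smooth polarization in a bounded part of $z\le-a$. The instrument, including its lenses, pumps, reservoirs and detectors, has all its charges in $z\ge0$.

A *channel* $n$ is a lateral wavevector of length $k\ge k_1$, together with a polarization, TE or TM. Here $k_1$ is fixed and exceeds the carrier frequency $\omega$. Put $\kappa=\sqrt{k^2-\omega^2}$, $\eta=\sqrt{k^2+\omega^2}$ and

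$$\gamma_n=\frac{2\kappa^2}{k^2\sqrt{1+\rho}},\qquad \rho_{\rm TE}=\frac{\kappa\eta}{k^2},\qquad \rho_{\rm TM}=\frac{\kappa^3}{k^2\eta}.\tag{1}$$

Since $\rho\ge\kappa^4/k^4$, we have $\gamma_n\le\sqrt2$. Also $\gamma_n\to\sqrt2$ as $k/\omega\to\infty$.

An *evanescent object* consists of finitely many channels, each pulsed as $s(t/T)e^{-i\omega t}$; Eq. (7) makes this precise. The envelope satisfies $0\le s\le s(0)=1$ and $\int s=1$. Its Fourier transform is smooth and compactly supported, so that switching produces no propagating waves. We assume $T\ge Ct_0$, where $t_0=a+1/\omega$. Constants $C$ depend only on $s$ and $k_1/\omega$, unless otherwise stated.

Let $w_n$ be the energy that the wave in channel $n$, held at its peak amplitude, has in $z>-a$ when no instrument is present. Define

$$w_*=\sum_n\gamma_n^2w_ne^{-2\kappa a},\qquad \bar k=\frac1{w_*}\sum_nk\,\gamma_n^2w_ne^{-2\kappa a}.\tag{2}$$

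We say that an instrument *uses energy $W$* if the electromagnetic energy in the harmonics $k\ge k_1$, averaged over any optical period, has expectation at most $W$. The vacuum energy and the energy of the mean field are not counted. Our upper bounds therefore hold all the more if $W$ bounds the whole field energy above vacuum. We shall prove three statements.

**(A)** *Let two equally likely objects differ by an evanescent object. Write the infimum of the error probability in telling them apart, over all quantum instruments that use energy $W$, as $\frac12(1-\sin\theta_*)$, with $0\le\theta_*\le\pi/2$. Put*

$$\Theta=\frac{2T}{\hbar}\sqrt{Ww_*},\qquad \delta=\frac{\hbar\bar k}{W}.$$

*Then*

$$\min(\Theta,\pi/2)\le\theta_*\le\Theta\,\Big(1+\frac{Ct_0}{T}\Big)\big(1+C\delta^{1/3}+C\delta^{1/2}\big).\tag{3}$$

Thus, for long pulses and $W\gg\hbar\bar k$, the optimum is $\min(\Theta,\pi/2)$.

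**(B)** *Consider all evanescent objects with $\sum w_n\le w$, and instruments that use energy $W\ge\hbar\omega$ whichever object is present. Let $K$ be the largest wavenumber such that two objects differing only at $k\ge K$ can be told apart with error at most $1/4$. Let $\mathcal N$ be the largest number of objects that one instrument can identify, each with error at most $1/4$. Put $L=\ln(T^2Ww/\hbar^2)$. As $L\to\infty$, with $a,S,\omega,k_1,s$ fixed,*

$$K=\frac{L}{2a}+O(\ln L),\qquad \ln\mathcal N=\frac{S\,L^3}{24\pi a^2}+O(L^2\ln L).\tag{4}$$

**(C)** *Let a classical lens, which may be nonlinear and time dependent, face an evanescent object, with no field present initially. Suppose that the net work done by the lens on the field never exceeds $W_0$; a passive lens has $W_0=0$. Then the energy $\mathcal E$ drawn from the object satisfies*

$$\sqrt{\mathcal E+W_0}\le\sqrt{W_0}+\Big(1+\frac{Ct_0}{T}\Big)\,\omega T\sqrt{w_*}.\tag{5}$$

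*For one channel and $W_0=0$, the coefficient of $\omega T\sqrt{w_*}$ cannot be made less than one. If magnetic currents are admitted, as in the model $\varepsilon=\mu=-1$, then (5) holds with $\rho=0$ in (1).*

Let us first fix the notation. Write $U=(E,B)$, with the $L^2$ product $\langle\cdot,\cdot\rangle$ antilinear in its first argument. A real field has energy $\frac12\|U\|^2$. A current or polarization $J$ is identified with the pair $(J,0)$. Maxwell's equations read

$$(\partial_t-M)U=-J,\qquad M(E,B)=(\operatorname{curl}B,-\operatorname{curl}E).\tag{6}$$

At frequency $\nu$ they become $D_\nu U=J$, where $D_\nu=i\nu+M$ is skew-adjoint. At lateral wavenumber $k$, the spectrum of $iM$ consists of $0$ and the real numbers of modulus at least $k$. Hence $D_\nu$ has a bounded inverse for $0<\nu<k$.

In each channel take $x$ along the wavevector, and evaluate $\kappa,\eta,\rho,\gamma$ at the frequency $\nu$. Let $V_n(\nu)$ be the vacuum wave with electric part

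$$(0,1,0)\,e^{ikx-\kappa z}\quad({\rm TE}),\qquad (1,0,ik/\kappa)\,e^{ikx-\kappa z}\quad({\rm TM}).$$

An object $\Pi$ has current $\partial_t\Pi$. Its field is therefore $-\partial_tP_0$, where $(\partial_t-M)P_0=\Pi$. With $s(\tau)=\int\hat s(\xi)e^{-i\xi\tau}d\xi$, an evanescent object is one for which

$$P_0(t)={\rm Re}\sum_nc_n\int\hat s(\xi)\,e^{-\kappa(\nu)a}\,V_n(\nu)\,e^{-i\nu t}d\xi\quad\text{in }z\ge-a,\qquad \nu=\omega+\frac{\xi}{T}.\tag{7}$$

We require that $\Pi$ contain only these channels and frequencies, and decrease rapidly in time. Any amplitudes $c_n$ can be produced by a layer of tangential polarization. If $\|\cdot\|_+$ is the norm over $z>0$, then $w_n=\frac14\omega^2|c_n|^2\|V_n(\omega)\|_+^2$.

We now construct the weakest equivalent source in one channel. Let $F=(e,b)$, where $b=\operatorname{curl}e/(i\nu)$ and, omitting the factor $e^{ikx}$,

$$e_{\rm TE}=\begin{cases}(0,1,0)\,e^{\kappa z},&z<0,\\(0,1,0)\,e^{-\eta z},&z>0,\end{cases}\qquad
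e_{\rm TM}=\begin{cases}(1,0,-ik/\kappa)\,e^{\kappa z},&z<0,\\(1,0,ik/\eta)\,e^{-\eta z},&z>0.\end{cases}$$

The tangential part of $e$ is continuous. Moreover $\operatorname{curl}\operatorname{curl}e$ equals $\nu^2e$ in $z<0$ and $-\nu^2e$ in $z>0$. So in $z>0$ this is a wave in a medium with $\varepsilon=-1$, $\mu=1$, the silver lens of [3].

The current $J_F=D_\nu F$ is purely electric and is supported in $z\ge0$. Explicitly, $i\nu J_F$ is $-2\nu^2e$ in $z>0$, plus a sheet at $z=0$. The sheet has strength $(\kappa+\eta)\hat y$ for TE and $\nu^2(\eta^{-1}-\kappa^{-1})\hat x$ for TM. Using $\eta^2-\kappa^2=2\nu^2$, one finds per unit area:

| | $\lVert V\rVert_+^2$ | $\lVert F\rVert^2$ | $\langle J_F,V\rangle$ |
|---|---|---|---|
| TE | $k^2/(\kappa\nu^2)$ | $k^2/(\kappa\nu^2)+\eta/\nu^2$ | $2i\kappa/\nu$ |
| TM | $k^2/\kappa^3$ | $k^2/\kappa^3+1/\eta$ | $-2i\nu/\kappa$ |

Define

$$\lambda=-\frac{\langle J_F,V\rangle}{\|F\|^2},\qquad q=\lambda F,\qquad X=D_\nu^{-1}q.$$

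We claim that

$$\|q\|=\nu\gamma\,\|V\|_+,\qquad X_E=V_E\quad\text{in }z>0,\tag{8}$$

where the subscript denotes the electric part. The first equality follows from the table. For the second, eliminate $X_B$ from $D_\nu X=\lambda F$:

$$(\operatorname{curl}\operatorname{curl}-\nu^2)X_E=\lambda(i\nu e-\operatorname{curl}b).$$

The right side vanishes in $z>0$, precisely because $\varepsilon=-1$ there. Since $X$ is square integrable and lies in the given channel, $X_E=\beta V_E$ in $z>0$ for some number $\beta$. The tangential components of $X$ are continuous, because $MX\in L^2$. Integration by parts then gives

$$\lambda\|F\|^2=\langle F,D_\nu X\rangle=-\langle J_F,X\rangle=-\beta\langle J_F,V\rangle,$$

so $\beta=1$. The same identity shows that any other $X'$ with $X'_E=V_E$ in $z>0$ has $\|D_\nu X'\|\ge\|q\|$. In this sense $q$ is the weakest possible.

The jump of $q$ at $z=0$ must be smoothed, because it would couple too strongly to vacuum fluctuations. Fix a smooth probability density $f$ with compact support in $(0,1)$. For $0<\epsilon\le1$ set

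$$(A_\pm u)(z)=\int f(\zeta)\,u(z\pm\epsilon\zeta/k)\,d\zeta.$$

These contractions commute with $M$ and are adjoint to each other. Also $A_+V=mV$, with $e^{-\epsilon}\le m\le1$. Hence $X^\epsilon=A_+X/m$ still has electric part $V_E$ in a neighborhood of $z\ge0$. The smooth field $q^\epsilon=D_\nu X^\epsilon=A_+q/m$ obeys

$$\|q^\epsilon\|\le e^\epsilon\|q\|,\qquad \big\||\nabla|^{1/2}q^\epsilon\big\|^2\le\|q^\epsilon\|\,\|\nabla q^\epsilon\|\le\frac{Ck}{\epsilon}\|q\|^2.\tag{9}$$

Next we pass to the pulse. Subtract from $P_0$ the superposition (7) with $X_n^\epsilon$ in place of $V_n$, taken over all $z$, and call the result $P$. Let $p$ be the superposition (7) with $q_n^\epsilon$ in place of $V_n$. Then

$$(\partial_t-M)P=\Pi+p,\qquad P_E=0\quad\text{in }z\ge0.\tag{10}$$

By the Riemann–Lebesgue lemma, $P$ and $\partial_tP$ tend to zero in $H^1$ as $t\to\pm\infty$.

Divide time into optical periods $I$, and write $[u]=\sum_I\big(|I|\int_I\|u\|^2dt\big)^{1/2}$. We need the estimates

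$$[p],\ \ \omega^{-1}[\partial_tp]\ \le\ e^\epsilon\Big(1+\frac{Ct_0}{T}\Big)T\sqrt{2w_*},\qquad \big[|\nabla|^{1/2}p\big]\le CT\sqrt{\bar kw_*/\epsilon}.\tag{11}$$

To prove them, put $g(\nu)=\sum c_ne^{-\kappa a}q_n^\epsilon(\nu)$. Different channels are orthogonal, so (8) and (9) give $\|g(\omega)\|\le2e^\epsilon\sqrt{w_*}$.

The explicit formulas continue $g$ analytically to a disc $|\nu-\omega|\le1/(Ct_0)$. In this disc $\nu,\kappa,\eta,\rho,m$ and $e^{-\kappa a}$ change by small relative amounts, uniformly in $k\ge k_1$. Thus $\|g\|\le C\sqrt{w_*}$ there. By Cauchy's estimates, $g(\omega+\xi/T)-g(\omega)$ and its first two $\xi$ derivatives have norm at most $C(t_0/T)\sqrt{w_*}$ on the support of $\hat s$. Two integrations by parts give

$$\big\|p(t)-s(t/T)\,{\rm Re}\,\big(e^{-i\omega t}g(\omega)\big)\big\|\le\frac{Ct_0}{T}\,\frac{\sqrt{w_*}}{1+t^2/T^2}.$$

Over one period, $\|{\rm Re}\,(e^{-i\omega t}g(\omega))\|^2$ has mean $\frac12\|g(\omega)\|^2$. Also $\sum_I|I|\sup_Is(t/T)\le T+C/\omega$. This proves the bound on $[p]$. The same argument applied to $\nu g(\nu)$ and to $|\nabla|^{1/2}g(\nu)$ proves the other two.

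We can now prove the upper bound in (A). Write $U(u)$ for the field operator smeared with a real test field $u$. We use only the following standard properties of quantum electrodynamics [14], taken to hold on states of finite field energy.

(i) The fields have the canonical equal-time commutators, which are numbers. The transverse field consists of photon oscillators, and the longitudinal field commutes with them.

(ii) The Heisenberg fields obey (6). The current is that of the object, plus an arbitrary operator supported in $z\ge0$.

(iii) Changing the object by $\Pi$ adds the dipole coupling $-U(\Pi)$ to the Hamiltonian, up to a number.

Nothing else is assumed about the matter. Mixed states, absorption, intermediate measurements and feedback are included by enlarging the Hilbert space, so the state may be taken pure. The two experiments start from the same state in the remote past. After the pulse we allow any measurement on the whole system.

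Work in the Heisenberg picture of the first experiment, with fixed state $\psi$ and fields $U_t$. In this picture the second experiment has a state $\psi'$, with $i\hbar\partial_t\psi'=-U_t(\Pi)\psi'$ and $\psi'(-\infty)=\psi$. Make the displacement

$$\psi'=G\psi'',\qquad G=\exp\big(iU_t(P(t))/\hbar\big).$$

Since $P_E=0$ in $z\ge0$, the current of the instrument drops out of the derivative of $U_t(P)$. By (ii) and (10), that derivative is $U_t(\Pi+p)$ plus a number. By (i), all commutators that arise in differentiating $G$, or in moving it past $U_t(\Pi)$, are numbers. Up to a phase, therefore,

$$i\hbar\,\partial_t\psi''=\tilde U_t(p)\,\psi'',\qquad \tilde U_t=U_t-\langle\psi|U_t|\psi\rangle.\tag{12}$$

The object has been replaced, exactly and for every instrument, by the exponentially small source $p$.

Let $W(t)=W_\parallel+W_\perp$ be the normally ordered energy of $\tilde U_t$ in the harmonics $k\ge k_1$, split into longitudinal and transverse parts. Split a test field $u$ in these harmonics in the same way. The Cauchy–Schwarz inequality gives $\|\tilde U(u_\parallel)\psi\|^2\le2W_\parallel\|u_\parallel\|^2$.

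For the transverse part write $\tilde U(u_\perp)=\mathsf a+\mathsf a^\dagger$. Here $\mathsf a=\sum_j\sqrt{\hbar\omega_j/2}\;\bar u_j\tilde a_j$, the $\tilde a_j$ are the centered annihilation operators, and $\sum|u_j|^2=\|u_\perp\|^2$. Then

$$\langle(\mathsf a+\mathsf a^\dagger)^2\rangle\le4\langle\mathsf a^\dagger\mathsf a\rangle+2[\mathsf a,\mathsf a^\dagger]\le2W_\perp\|u_\perp\|^2+\hbar\sum_j\omega_j|u_j|^2.$$

Combining the two parts,

$$\|\tilde U_t(u)\psi\|\le\sqrt{2W(t)}\,\|u\|+\sqrt\hbar\,\big\||\nabla|^{1/2}u\big\|.\tag{13}$$

Let $\cos\theta=|\langle\psi|\psi''\rangle|$. The vector $\tilde U_t(p)\psi$ is orthogonal to $\psi$, so (12) gives $\hbar|\partial_t\cos\theta|\le\|\tilde U_t(p)\psi\|\sin\theta$. This is the Mandelstam–Tamm inequality [11], $\hbar|\partial_t\theta|\le\|\tilde U_t(p)\psi\|$.

The same inequality bounds the angle between $G\psi$ and $\psi$ by $\|\tilde U_t(P)\psi\|/\hbar$. Every period contains an instant with $W(t)\le W$. Along such instants this angle tends to zero as $t\to\pm\infty$, by (13). Hence the final angle between $\psi'$ and $\psi$ is at most $\int\|\tilde U_t(p)\psi\|dt/\hbar$. Applying (13), the Cauchy–Schwarz inequality on each period, and (11), we bound it by

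$$\frac{\sqrt{2W}}{\hbar}[p]+\frac{1}{\sqrt\hbar}\big[|\nabla|^{1/2}p\big]\le\Theta\Big\{e^\epsilon\Big(1+\frac{Ct_0}{T}\Big)+C\sqrt{\delta/\epsilon}\Big\}.\tag{14}$$

Two equally likely pure states at angle $\theta$ have least error probability $\frac12(1-\sin\theta)$ [15]. The choice $\epsilon=\min(1,\delta^{1/3})$ proves the upper bound in (3).

To attain the bound we use a superposition of opposite currents, in the spirit of force detection with cat states [16]. Take spins $\sigma_j=\pm1$, each prepared in the equal superposition, and no incoming photons. Let the instrument carry the current $\sum_j\sigma_jJ_j(t)$, with

$$J_j(t)=s(t/T')\,{\rm Re}\,(e^{-i\omega t}\hat J_j).$$

Here $T'$ is large, and $\hat J_j$ is a finite combination of the currents $A_-J_F$, which lie in $z>0$. Each $J_j$ is the derivative of a polarization that vanishes at $t=\pm\infty$, and is coupled as in (iii). The $\sigma_j$ are conserved. They can thus be copied beforehand to wherever the current flows, and no instantaneous control at a distance is implied.

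The field operator is the sum of the free field, the field of the object, and $\sum\sigma_jU_j$, where $U_j$ is the classical field of $J_j$. The spectrum of $J_j$ avoids zero and lies below the light line. Hence $U_j\to0$ as $t\to\pm\infty$, and the spins end up unentangled with the field. The cross terms in the energy average to zero, so $W(t)=\frac12\sum\|U_j\|^2$. Its mean over any period is at most

$$\tfrac14\sum_j\|D_\omega^{-1}\hat J_j\|^2+O(1/T').$$

Up to an overall phase, $\psi'(\infty)=\exp\big(\frac i\hbar\int U_t(\Pi)dt\big)\psi$. The free field contributes nothing to this integral, because it has no frequency in common with $\Pi$ at the same wavevector. The change of object thus multiplies the state by $\exp(i\sum\sigma_j\varphi_j)$, where, after an integration by parts,

$$\varphi_j=\frac1\hbar\int\langle J_j,P_0\rangle\,dt\ \xrightarrow[T'\to\infty]{}\ \frac{T}{2\hbar}\,{\rm Re}\Big\langle\hat J_j,\sum_nc_ne^{-\kappa a}V_n(\omega)\Big\rangle.\tag{15}$$

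All other phases acquired by the spins are the same in both experiments and can be undone.

Now take one spin, with $\hat J=-\alpha\sum c_ne^{-\kappa a}\lambda_nA_-J_{F,n}$ and $\alpha>0$. By (8), as $T'\to\infty$ the energy used is at most $\alpha^2w_*$, while $\varphi\ge2e^{-\epsilon}\alpha Tw_*/\hbar$. With $\alpha^2w_*<W$ and $\epsilon$ small, every $\varphi$ in $[0,\Theta)$ is reached. The two spin states have overlap $\cos\varphi$. This completes the proof of (A).

We turn to (B), where constants may depend on all the fixed parameters. The counting is of the kind used for the metric entropy of analytic functions [17]. Let $x_n$ be $c_n$ rescaled so that $|x_n|^2=w_n/w$; then $\sum|x_n|^2\le1$. There are $Sk'^2/2\pi+O(k'+1)$ channels with $k\le k'$. Integrating this count gives

$$\sum_n(L-2ka)_+=\frac{SL^3}{24\pi a^2}+O(L^2),\tag{16}$$

where $(\cdot)_+$ is the positive part.

Two objects that can be told apart with error at most $1/4$ give final states at an angle of at least $\pi/6$. Use (14) with $\epsilon=1$, together with $W\ge\hbar\omega$ and $\kappa\ge k-\omega$. Such a pair must satisfy

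$$\sum_nd_n^2|x_n-x_n'|^2\ge1,\qquad d_n^2=C\,ka\,e^{L-2ka}.\tag{17}$$

For $k>K_+=(L+2\ln L)/2a$ we have $d_n^2\le C/L$. For large $L$ these channels contribute at most $1/2$ to (17), so $K\le K_+$. Conversely, an object of energy $w$ in one channel with $k$ just below $L/2a$ has $\Theta\ge2\gamma_n>\pi/2$. By (A) it can be told from the empty object. Hence $K\ge L/2a-O(1)$.

Let $N=O(L^2)$ be the number of channels with $k\le K_+$. By (17), any two identifiable objects have $|x_n-x_n'|\ge1/(d_n\sqrt{2N})$ in at least one of these channels. The unit disc can be partitioned into at most $C(1+Nd_n^2)$ sets of smaller diameter than this. Each product of such sets contains at most one object, and so

$$\ln\mathcal N\le\sum_{k\le K_+}\ln\big(C(1+Nd_n^2)\big)\le\sum_n(L-2ka)_++O(L^2\ln L).$$

For the opposite inequality we read the amplitudes by phase estimation [18], using the same $N$ channels. Assign at most $L$ spins to each of the $2N$ real coordinates $y={\rm Re}\,x_n$ or ${\rm Im}\,x_n$. Give each spin the energy $W/(2NL)$ and a current in its own channel.

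Already at finite $T'$, the phase (15) of such a spin is a real linear function of $x_n$ alone. Other wavevectors and the other polarization are orthogonal to its current, and the opposite wavevector contributes only at frequencies near $2\omega$, which integrate to zero. By choosing the phase and strength of the current, we can therefore make $\varphi=uy$ exactly, for any

$$0\le u\le u_n=\gamma_n\,e^{L/2-\kappa a}/\sqrt{2NL}.$$

This is half the limiting value found in (A).

Put $h=(2N)^{-1/2}$ and $r_n=\max\{0,\lfloor\log_2(hu_n/\pi)\rfloor\}$, which is at most $L$. Let each coordinate take the values $y=hj/2^{r_n}$, with $0\le j<2^{r_n}$. All these objects obey $\sum|x_n|^2\le1$. For each coordinate use $r_n$ spins, with $u=\pi2^l/h$ for $0\le l<r_n$. Up to a phase, their final state is

$$2^{-r_n/2}\sum_{j'=0}^{2^{r_n}-1}\exp(2\pi i\,jj'/2^{r_n})\,|j'\rangle.$$

These states are orthogonal for different $j$, so the object is identified without error. Since $\gamma_n$ is bounded below and $\kappa\le k$,

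$$\ln\mathcal N\ge2\ln2\sum_nr_n\ge\sum_n(L-2ka)_+-O(L^2\ln L).$$

Together with (16), this proves (B).

Statement (C) follows from the same equivalent source. Let $U$ be the total classical field and $J$ the current in the lens. The lens has absorbed the energy $Q(t)=\int_{-\infty}^t\langle J,U\rangle\,dt'$, and by hypothesis $Q\ge-W_0$. By (10), the field $Z=U+\partial_tP$ has the same electric part as $U$ in the lens, and $(\partial_t-M)Z=-J+\partial_tp$. Thus $Y=\frac12\|Z\|^2+Q+W_0$ satisfies

$$\partial_tY=\langle Z,\partial_tp\rangle\le\sqrt{2Y}\,\|\partial_tp\|.$$

Initially $Y=W_0$. Finally $Y=W_0+\mathcal E$, by conservation of energy. Integrating, using (11), and letting $\epsilon\to0$ gives (5).

If there are magnetic currents, replace $F$ by its restriction to $z<0$. The pairing $\langle J_F,V\rangle$ is unchanged, since $D_\nu V=0$ on the support of the part removed. The norm becomes $\|F\|=\|V\|_+$, which amounts to $\rho=0$. Now $D_\nu X=0$ in $z>0$, so the proof of (8) gives $X=V$ there. Both parts of $P$ then vanish in the lens, and the argument goes through as before.

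To see that (5) is sharp, take one channel and set $F'=A_-F=(e',b')$ and $J'=D_\omega F'$. Integration by parts gives

$$\langle e',J'\rangle=i\omega(\|e'\|^2-\|b'\|^2).$$

This is nonzero for small $\epsilon$, because $|e|<|b|$ everywhere for TE and $|e|>|b|$ everywhere for TM. Let $\Gamma$ be the operator $J'\langle J',\cdot\rangle/\langle J',e'\rangle$ plus its complex conjugate. It is real and skew-adjoint. The law $J=\Gamma E$ therefore describes an idealized nonlocal Hall conductor in $z>0$, which does no work.

Since $(M-\Gamma)F'=-i\omega F'$, the field $U_J$ produced by this lens satisfies

$$(\partial_t+i\omega)\langle F',U_J\rangle=-\langle J',\partial_tP_0\rangle.$$

After the pulse, $|\langle F',U_J\rangle|=\frac12\omega Tm\,|c_n|e^{-\kappa a}|\langle J_F,V\rangle|$. The real field $U_J$ has components of equal size along the orthogonal vectors $F'$ and $\overline{F'}$. Hence

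$$\mathcal E\ge\frac{|\langle F',U_J\rangle|^2}{\|F'\|^2}\ge e^{-2\epsilon}(\omega T)^2w_*.$$

This completes the proof of (C).

Let us return to the configuration of [1], with one channel and $k\gg\omega$. Express the energies as photon numbers, $N_{\rm obj}=w_n/\hbar\omega$ and $N_{\rm ins}=W/\hbar\omega$. By (C), a passive lens with electric currents collects at most $2(\omega T)^2N_{\rm obj}\,e^{-2\kappa a}$ photons, to leading order. By (A), the threshold for certain detection by the best instrument of any kind is

$$N_{\rm obj}\,N_{\rm ins}\,(\omega T)^2\simeq\frac{\pi^2}{32}\,e^{2\kappa a}.\tag{18}$$

For $a=20$ nm and $k=2\pi$ Å$^{-1}$, the exponential is about $10^{1091}$, the figure quoted in [1]. It is thus a property of the gap, and no choice of lens removes it. However, it constrains a product, so the source need not pay it alone. With $\hbar\omega=3.5$ eV and $T$ equal to one year, a passive lens needs $N_{\rm obj}>10^{1044}$ to collect one photon, whereas the optimal instrument needs about $10^{522}$ on each side. With one joule on each side and the same year, $\Theta$ falls to unity at a period of about 1.3 nm. This is thirteen times the period at the lattice cut-off.

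Losses play no part in these limits. The upper bounds allow any absorption or gain, and they hold for ideal materials too. The instruments that attain them are idealized, and we make no claim that they can be built. The results do require a prescribed source, as in [1,3], with a spectrum below the light line. They do not apply to a probe that crosses the gap, or to an object that scatters short waves sent by the instrument.

In conclusion, the photon-counting objection of [1] extends from one slab to every instrument kept at a distance $a$, and takes the sharp form (3). The best attainable wavenumber is $\ln(T^2Ww/\hbar^2)/2a$ to leading order, and the recoverable information grows as the cube of the same logarithm.

[1] N. Garcia and M. Nieto-Vesperinas, *Comment on "Electromagnetic Surface Modes at Interfaces with Negative Refractive Index make a Non-Quite Perfect Lens"*, arXiv (July 2002); see also Phys. Rev. Lett. **88**, 207403 (2002).

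[2] F. D. M. Haldane, cond-mat/0206420.

[3] J. B. Pendry, Phys. Rev. Lett. **85**, 3966 (2000).

[4] D. R. Smith *et al.*, Appl. Phys. Lett. **82**, 1506 (2003); R. Merlin, Appl. Phys. Lett. **84**, 1290 (2004).

[5] G. Gómez-Santos, Phys. Rev. Lett. **90**, 077401 (2003); A. D. Yaghjian and T. B. Hansen, Phys. Rev. E **73**, 046608 (2006); W. H. Wee and J. B. Pendry, Phys. Rev. Lett. **106**, 165503 (2011).

[6] Ø. Lind-Johansen, K. Seip and J. Skaar, arXiv:0706.3054.

[7] A. Archambault, M. Besbes and J.-J. Greffet, Phys. Rev. Lett. **109**, 097405 (2012); P. Lalanne and T. Wu, arXiv:2508.10742.

[8] V. Kozlov, J. Khurgin and A. Alù, arXiv:2612.29667 and arXiv:2612.29669.

[9] A. Y. Piggott *et al.*, arXiv:2001.00237.

[10] E. Narimanov, arXiv:1903.05254.

[11] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[12] V. B. Braginsky, M. L. Gorodetsky, F. Ya. Khalili and K. S. Thorne, gr-qc/9907057; M. Tsang and R. Nair, arXiv:1204.3697.

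[13] M. W. Mitchell and S. Palacios Alvarez, Rev. Mod. Phys. **92**, 021001 (2020).

[14] C. Cohen-Tannoudji, J. Dupont-Roc and G. Grynberg, *Photons and Atoms* (Wiley, New York, 1989).

[15] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, New York, 1976).

[16] W. J. Munro, K. Nemoto, G. J. Milburn and S. L. Braunstein, Phys. Rev. A **66**, 023819 (2002).

[17] A. N. Kolmogorov and V. M. Tikhomirov, Usp. Mat. Nauk **14**(2), 3 (1959).

[18] R. Cleve, A. Ekert, C. Macchiavello and M. Mosca, Proc. R. Soc. Lond. A **454**, 339 (1998).
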